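\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\H{\widetilde{H}}
\def\bH{\mathbf{H}}
\def\D{\mathsf{D}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\arm{\mathrm{arm}}
\def\leg{\mathrm{leg}}
\def\sgn{\mathrm{sgn}}
\def\mult{\mathrm{mult}}

\begin{document}

\title[From Delta operators to $1,n$-Macdonald polynomials]{From Delta operators to $1,n$-Macdonald polynomials: a counterexample from leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}


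\begin{abstract}
Blasiak, Haiman, Morse, Pun and Seelinger conjectured that their $1,n$-Macdonald polynomials are Schur positive, which would generalize Macdonald positivity. We disprove this for every $n\ge3$, already for the shape $(3,2,1)$. A generating function for all the Schur coefficients is derived first. On one family of coefficients it reduces to a Delta operator, whose leading term is governed by a signed move on partitions. This produces infinitely many counterexamples, with arbitrarily large negative coefficients. The leading terms of the remaining coefficients are expressed through the Weyl group of a star-shaped quiver.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The modified Macdonald polynomials $\H_\mu[X]=\H_\mu[X;q,t]$ go back to Macdonald \cite{Mac} and to Garsia and Haiman \cite{GH}. In 2001, Haiman \cite{Hai} proved Macdonald's conjecture that their Schur coefficients lie in $\N[q,t]$. Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS2} later placed these polynomials in a larger family. Put
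$$M=(1-q)(1-t),\qquad B_\mu=\sum_{(i,j)}q^it^j,\qquad T_\mu=\prod_{(i,j)}q^it^j,$$
where $(i,j)$ runs over the cells of $\mu$, that is, over the pairs with $j\ge0$ and $0\le i<\mu_{j+1}$. For $n\ge1$, the \emph{$1,n$-Macdonald polynomial} is
$$\H^{1,n}_\mu=\H_\mu[-MX^{1,n}]\cdot1,$$
where the element in front of the dot belongs to the elliptic Hall algebra (see Section~\ref{sec:pre}). It is a symmetric function of degree $n|\mu|$, and $\H_\mu^{1,1}=T_\mu\H_\mu$.

For a fixed $\mu$, all these polynomials are truncations of one explicit series. Let $l=|\mu|$. Draw $\mu$ in French notation and number its cells $1,\ldots,l$, row by row from the top, and from left to right within each row. If cell $i$ is not in the bottom row, let $i^{\downarrow}$ be the number of the cell directly below it. For a weakly decreasing $\nu\in\Z^l$, let $\chi_\nu(z_1,\ldots,z_l)$ be the irreducible character of $GL_l$ with highest weight $\nu$. Let $\boldsymbol\sigma$ be the Weyl symmetrization, which sends $z^\gamma$ to $\det(z_i^{\gamma_j+l-j})/\det(z_i^{l-j})$ for every $\gamma\in\Z^l$. The \emph{Macdonald series} is
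\begin{equation}\label{def-series}
\bH_\mu=\boldsymbol\sigma\left(\prod_{i<j}\frac1{1-qz_i/z_j}\;
\prod_i\frac{1-q^{\arm(i)+1}t^{-\leg(i)}z_i/z_{i^\downarrow}}{1-tz_i/z_{i^\downarrow}}
\prod_{j>i^\downarrow}\frac{1-qtz_i/z_j}{1-tz_i/z_j}\right).
\end{equation}
Here the middle product is over the cells $i$ outside the bottom row, and all denominators are expanded as geometric series. Write
$$\bH_\mu=\sum_\nu K_{\nu,\mu}(q,t)\,\chi_\nu .$$
Only weights with $\nu_1+\cdots+\nu_l=0$ occur. The following theorem and conjecture are both from \cite{BHMPS2}, and $\lambda'$ denotes the conjugate of $\lambda$.

\begin{theorem}\label{thm-BHMPS}
For $\mu\vdash l$ and $n\ge1$, we have
$$\H_\mu^{1,n}=T_\mu\sum_{\lambda\vdash nl,\ \ell(\lambda)\le l}K_{\lambda-(n^l),\mu}(q,t)\,s_{\lambda'}.$$
\end{theorem}

\begin{conjecture}\label{conj}
For every partition $\mu$ and every $n\ge1$, the Schur coefficients of $\H^{1,n}_\mu$ lie in $\N[q,t]$.
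\end{conjecture}

The case $n=1$ is Haiman's theorem. Other positivity conjectures of this kind have lately been confirmed, among them Butler's conjecture \cite{GKX} and the conjecture of Bergeron, Garsia, Haiman and Tesler \cite{BGHT} on $\nabla m_\mu$ \cite{QZ}. Our main result is that Conjecture~\ref{conj} is false.

\begin{theorem}\label{main-counter}
Let $n\ge3$ and $\lambda=(n+5,n+1,n,n,n-3,n-3)$. The coefficient of $q^{10}t^{10}s_{\lambda'}$ in $\H^{1,n}_{(3,2,1)}$ equals $-1$. More precisely, with $C=q+t+q^2+qt+t^2$ we have
\begin{equation}\label{id:counter}
K_{(5,1,0,0,-3,-3),\,(3,2,1)}=(1+q+t)(q^2+qt+t^2)\,s_{22}[C]-s_{222}[C].
\end{equation}
(See Table~\ref{tab:K} for the full expansion.)
\end{theorem}

We reach this through a formula for all the coefficients $K_{\nu,\mu}$. Each weight $\nu$ of sum zero can be written uniquely as
$$[\alpha,\beta]:=(\alpha_1,\alpha_2,\ldots,0,\ldots,0,\ldots,-\beta_2,-\beta_1),$$
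where $\alpha$ and $\beta$ are partitions of the same size with $\ell(\alpha)+\ell(\beta)\le l$. It contributes to $\H^{1,n}_\mu$ exactly when $\beta_1\le n$. Let $U_\mu=MB_\mu-1$. The plethystic exponential $\Omega$ and the hook product $w_\kappa$ are recalled in Section~\ref{sec:pre}.

\begin{theorem}\label{main-gf}
For $|\alpha|=|\beta|$ and $\ell(\alpha)+\ell(\beta)\le|\mu|$, the polynomial $K_{[\alpha,\beta],\mu}$ is the coefficient of $s_\alpha[X]s_\beta[Y]$ in
\begin{equation}\label{id:gf}
\mathcal K_\mu(X,Y):=\Omega\Bigl[\frac{XY}{M}-XY\Bigr]\sum_\kappa\frac{\H_\kappa[-X]\,\H_\kappa[-Y]\,\H_\kappa[U_\mu]}{T_\kappa w_\kappa},
\end{equation}
where $\kappa$ runs over all partitions. In particular, $K_{[\alpha,\beta],\mu}=K_{[\beta,\alpha],\mu}$.
\end{theorem}

When $\beta$ is a single row, this coefficient turns out to be $s_\alpha[B_\mu-1]$, the eigenvalue of the Delta operator $\Delta'_{s_\alpha}$ of \cite{BGHT,HRW}, and so it is positive. The failure occurs at the very next shape $\beta=(p-1,1)$, and it can be seen in the terms of highest degree.

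Give $q$ and $t$ any two positive integer degrees. Let $d$ be the largest degree of a monomial in $B_\mu$, and let $b$ be the sum of the monomials of $B_\mu$ of degree $d$. The corresponding cells of $\mu$ are called \emph{extreme}. For a partition $\alpha$ whose Durfee square has side $j$, and which satisfies $\alpha_j>j$, we set
\begin{equation}\label{def-xi}
\xi(\alpha)=(\alpha_1-1,\ldots,\alpha_j-1,\,j,\,\alpha_{j+1},\alpha_{j+2},\ldots).
\end{equation}

\begin{theorem}\label{main-move}
Let $\alpha\vdash p\ge2$ have Durfee square of side $j$, and let $|\mu|\ge\ell(\alpha)+2$. Then $K_{[\alpha,(p-1,1)],\mu}$ has degree at most $pd$, and its component of degree $pd$ is
$$\begin{cases}(-1)^{j-1}s_{\xi(\alpha)}[b]&\text{if }\alpha_j>j,\\[3pt] 0&\text{if }\alpha_j=j.\end{cases}$$
\end{theorem}

The choice $\alpha=(3,3)$ gives the next two corollaries.

\begin{corollary}\label{cor-three}
If $\mu$ has at least three extreme cells for some choice of degrees, then $\H^{1,n}_\mu$ is not Schur positive for any $n\ge3$.
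\end{corollary}

\begin{corollary}\label{cor-unbounded}
For $k\ge3$ and $\mu=(k,k-1,\ldots,1)$, some term $q^it^js_\lambda$ of $\H^{1,3}_\mu$ has coefficient at most
$$-\frac{(k+1)k^2(k-1)^2(k-2)}{144\,(6k-5)}.$$
\end{corollary}

The last result treats an arbitrary $\beta$. The numbers $\varepsilon(\alpha,\beta,\gamma)\in\{0,1,-1\}$ that appear in it are coefficients of a Weyl--Kac denominator, and their definition is deferred to Section~\ref{sec:weyl}.

\begin{theorem}\label{main-weyl}
Let $\alpha,\beta\vdash p\ge1$ with $\ell(\alpha)+\ell(\beta)\le|\mu|$. Then $K_{[\alpha,\beta],\mu}$ has degree at most $pd$, and its component of degree $pd$ is
$$(-1)^p\sum_{\gamma\vdash p}\varepsilon(\alpha,\beta,\gamma)\,s_{\gamma'}[b].$$
\end{theorem}

\begin{remark}\label{rmk:source}
Our strategy resembles that of Chen and Fu \cite{CF}. They work with the Delta Conjecture on the boundary $t=0$, where it becomes a statement about words. One of their main tools is a bijection $\xi$ that deletes a smallest letter, lowers other letters by one, and inserts a larger letter in compensation. We also move to the boundary of the parameter space, though at infinity. There the Delta operator acts by the move \eqref{def-xi}, which has the same three steps once a zero is written in front of $\alpha$. On partitions this move is classical, being the straightening rule behind Bernstein's operators \cite[I.5, Ex.~29]{Mac}. It carries a sign, and this sign is what defeats Conjecture~\ref{conj}. Our proofs do not depend on the theorems of \cite{CF}.
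\end{remark}

Here is the plan of the paper. Section~\ref{sec:pre} collects the known facts that we use. Theorem~\ref{main-gf} is proved in Section~\ref{sec:algebra}. In Section~\ref{sec:move} we evaluate it for $\beta=(p)$ and $\beta=(p-1,1)$, and deduce Theorem~\ref{main-move}. Section~\ref{sec:counter} contains the proofs of Theorem~\ref{main-counter} and the two corollaries, and Section~\ref{sec:weyl} that of Theorem~\ref{main-weyl}. The case $n=2$, which we leave open, is discussed in the closing section.

\section{Preliminaries}\label{sec:pre}

Let $\Lambda$ be the ring of symmetric functions over $\Q(q,t)$. We use plethystic notation as in \cite{Hag}, and write $\Omega[A]=\sum_{k\ge0}h_k[A]$. Thus
$$\Omega[A+A']=\Omega[A]\,\Omega[A'],\qquad s_\lambda[-A]=(-1)^{|\lambda|}s_{\lambda'}[A],\qquad \Omega[AA']=\sum_\lambda s_\lambda[A]s_\lambda[A'].$$
The coefficient of $z^a$ in $G$ is denoted by $\langle z^a\rangle G$. A bar means that $q$ and $t$ are replaced by their inverses in the Schur coefficients, \emph{before} any plethystic substitution is made. For a partition $\kappa$, let
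$$w_\kappa=\prod_{c\in\kappa}\bigl(q^{\arm(c)}-t^{\leg(c)+1}\bigr)\bigl(t^{\leg(c)}-q^{\arm(c)+1}\bigr).$$
Inverting each factor shows that
\begin{equation}\label{w-bar}
\overline{w}_\kappa=(qt)^{-|\kappa|}T_\kappa^{-2}\,w_\kappa .
\end{equation}
We also need the vertex operator
$$\mathcal D(z)F=\Omega[-zX]\,F[X+M/z],\qquad F\in\Lambda.$$

The next five identities are standard; see \cite{GHT,Hag,DR}. The last one is Macdonald--Koornwinder reciprocity in the form of \cite[Theorem~3.3]{GHT}.

\begin{proposition}\label{prop-known}
For all partitions $\kappa$ and $\mu$, we have
\begin{align}
\Omega[-XY/M]&=\sum_\kappa(-1)^{|\kappa|}\frac{\H_\kappa[X]\H_\kappa[Y]}{w_\kappa},\label{cauchy}\\
\H_\kappa[-X]&=(-1)^{|\kappa|}\,T_\kappa\,\overline{\H}_\kappa[X],\label{inversion}\\
\H_\kappa[1+y]&\equiv1+B_\kappa\,y\pmod{y^2},\label{two-var}\\
\langle z^0\rangle\,\mathcal D(z)\H_\kappa&=(1-MB_\kappa)\,\H_\kappa,\label{D0}\\
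\H_\kappa[1+xU_\mu]\prod_{(i,j)\in\mu}(1-xq^it^j)&=\H_\mu[1+xU_\kappa]\prod_{(i,j)\in\kappa}(1-xq^it^j).\label{MK}
\end{align}
\end{proposition}

Comparing the coefficients of $x^{|\kappa|+|\mu|}$ in \eqref{MK}, we get
\begin{equation}\label{MK-top}
(-1)^{|\mu|}\frac{\H_\mu[U_\kappa]}{T_\mu}=(-1)^{|\kappa|}\frac{\H_\kappa[U_\mu]}{T_\kappa}.
\end{equation}

The elliptic Hall algebra of Burban and Schiffmann \cite{BS} contains a copy $\Lambda(X^{m,n})$ of $\Lambda$ for each coprime pair $(m,n)$, and it acts on $\Lambda$ by \cite{SV}. Let $\mathcal E^+$ be the subalgebra generated by the copies with $m>0$. It is bigraded, with $f(X^{m,n})$ in bidegree $(km,kn)$ when $f$ is homogeneous of degree $k$. We follow the conventions of \cite[Section~3]{BHMPS1} and \cite{BHMPS2}, and use only the following facts.

\begin{proposition}\label{prop-EHA}
\begin{enumerate}
\item[(E1)] The elements $\D_a=e_1[-MX^{1,a}]$, $a\in\Z$, generate $\mathcal E^+$, and $\D_a$ acts on $\Lambda$ as $(-1)^a\langle z^a\rangle\mathcal D(z)$.
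\item[(E2)] There is an automorphism of $\mathcal E^+$ sending every $f(X^{m,n})$ to $f(X^{m,n+m})$.
\item[(E3)] The element $f[-MX^{1,0}]$ acts on $\H_\kappa$ by the scalar $(\omega f)[1-MB_\kappa]$.
\end{enumerate}
\end{proposition}

To pass between $\chi_{[\alpha,\beta]}$ and Schur functions we use a formula of Koike \cite{Ko}. Put $Z=z_1+\cdots+z_l$ and $Z^*=z_1^{-1}+\cdots+z_l^{-1}$. If $\ell(\alpha)+\ell(\beta)\le l$, then
$$\chi_{[\alpha,\beta]}=\sum_\zeta(-1)^{|\zeta|}s_{\alpha/\zeta}[Z]\,s_{\beta/\zeta'}[Z^*].$$
Equivalently,
\begin{equation}\label{koike}
\chi_{[\alpha,\beta]}\text{ is the coefficient of }s_\alpha[X]s_\beta[Y]\text{ in }\Omega[-XY]\,\Omega[XZ+YZ^*].
\end{equation}

\begin{Def}
For three alphabets $X,Y,W$, let
$$\Phi(X,Y,W)=\sum_\kappa(-1)^{|\kappa|}\frac{\H_\kappa[X]\H_\kappa[Y]\H_\kappa[W]}{w_\kappa}.$$
\end{Def}

This is the kernel of Hausel, Letellier and Rodriguez-Villegas \cite{HLV} for a sphere with three punctures.

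\begin{lemma}\label{lem-Phi}
For every partition $\mu$, we have
$$\mathcal K_\mu(X,Y)=\Omega\Bigl[\frac{XY}{M}-XY\Bigr]\;\overline\Phi\Bigl(X,Y,-\frac{U_\mu}{qt}\Bigr).$$
\end{lemma}

\begin{proof}
By \eqref{inversion},
$$\overline{\H}_\kappa[X]=\frac{(-1)^{|\kappa|}}{T_\kappa}\H_\kappa[-X],\qquad
\overline{\H}_\kappa\Bigl[-\frac{U_\mu}{qt}\Bigr]=\frac{(-1)^{|\kappa|}}{(qt)^{|\kappa|}T_\kappa}\H_\kappa[U_\mu].$$
Together with \eqref{w-bar}, this shows that the term of $\overline\Phi$ indexed by $\kappa$ equals the term indexed by $\kappa$ in \eqref{id:gf}.
\end{proof}

Finally, we make our use of degrees precise. We expand in the ring $\Q[[q^{-1},t^{-1}]][q,t]$. Each element of it has bounded degree, and its homogeneous components are Laurent polynomials. For instance,
\begin{equation}\label{M-top}
1/M=(qt)^{-1}+\text{terms of lower degree}.
\end{equation}
Suppose $A$ is a Laurent polynomial of degree at most $e$, with component $A_e$ in degree $e$. If $f$ is a homogeneous symmetric function of degree $k$ with rational coefficients, then
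\begin{equation}\label{pleth-top}
f[A]=f[A_e]+\text{terms of degree less than }ke,
\end{equation}
as one sees on the power sums. When $|\mu|\ge2$ we have $d>0$, and
\begin{equation}\label{BU-top}
B_\mu-1=b+\text{lower terms},\qquad U_\mu=qt\,b+\text{lower terms}.
\end{equation}

\section{An algebraic proof of Theorem~\ref{main-gf}}\label{sec:algebra}

Fix $\mu\vdash l$ with $l\ge1$. We read the numbers $K_{\nu,\mu}$ from the action of $\H_\mu[-MX^{1,0}]$ on a Cauchy kernel, and then compute this action a second time from its eigenvalues.

The element $\H_\mu[-MX^{1,0}]$ has bidegree $(l,0)$. By (E1) we can write
$$\H_\mu[-MX^{1,0}]=T_\mu\sum_a\eta_a\,\D_{a_1}\cdots\D_{a_l},$$
a finite sum over vectors $a\in\Z^l$ of sum zero, with $\eta_a\in\Q(q,t)$. By (E2), for every $n$,
\begin{equation}\label{shifted}
\H_\mu[-MX^{1,n}]=T_\mu\sum_a\eta_a\,\D_{a_1+n}\cdots\D_{a_l+n}.
\end{equation}
For a Laurent polynomial $g$ in $z_1,\ldots,z_l$, define
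$$L(g)=\sum_a\eta_a\,\langle z^a\rangle\Bigl(g\prod_{i<j}\Omega[-Mz_j/z_i]\Bigr),$$
where each factor is expanded as a power series in $z_j/z_i$. Each coefficient is a finite sum. Note that $L$ vanishes on Laurent polynomials that are homogeneous of nonzero degree. We apply $L$ coefficientwise to series in other alphabets.

\begin{lemma}\label{lem-normal}
For $F\in\Lambda$ and $n\in\Z$, we have
$$\H_\mu[-MX^{1,n}]\cdot F=(-1)^{nl}\,T_\mu\,L\bigl((z_1\cdots z_l)^{-n}\,\Omega[-XZ]\,F[X+MZ^*]\bigr).$$
\end{lemma}

\begin{proof}
This is the usual normal ordering of vertex operators. The substitution $X\mapsto X+M/z_i$ multiplies $\Omega[-z_jX]$ by $\Omega[-Mz_j/z_i]$. Hence
$$\mathcal D(z_1)\cdots\mathcal D(z_l)F=\Omega[-XZ]\,F[X+MZ^*]\prod_{i<j}\Omega[-Mz_j/z_i].$$
By (E1), the element $\D_{a_1+n}\cdots\D_{a_l+n}$ acts as $(-1)^{nl}$ times the coefficient of $z^a(z_1\cdots z_l)^n$ in this product. Now use \eqref{shifted}.
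\end{proof}

\begin{lemma}\label{lem-L=K}
For every weakly decreasing $\nu\in\Z^l$ of sum zero, $L(\chi_\nu)=K_{\nu,\mu}$.
\end{lemma}

\begin{proof}
Take $F=1$ in Lemma~\ref{lem-normal}, and expand
$$\Omega[-XZ]=\sum_{\ell(\lambda)\le l}(-1)^{|\lambda|}s_\lambda[Z]\,s_{\lambda'}[X].$$
We have $(z_1\cdots z_l)^{-n}s_\lambda[Z]=\chi_{\lambda-(n^l)}$, and $L$ kills this unless $|\lambda|=nl$. Therefore
$$\H^{1,n}_\mu=T_\mu\sum_{\lambda\vdash nl,\ \ell(\lambda)\le l}L(\chi_{\lambda-(n^l)})\,s_{\lambda'}.$$
Compare this with Theorem~\ref{thm-BHMPS} for any $n\ge\max(1,-\nu_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-gf}]
We let $T_\mu^{-1}\H_\mu[-MX^{1,0}]$ act, in the alphabet $X$, on $F=\Omega[-XY/M]$, one degree in $Y$ at a time.

Since $F[X+MZ^*]=F\cdot\Omega[-YZ^*]$, Lemma~\ref{lem-normal} with $n=0$ shows that the result is
$$\Omega[-XY/M]\;L\bigl(\Omega[-XZ-YZ^*]\bigr).$$
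On the other hand, by (E3) and \eqref{MK-top}, the eigenvalue of our operator on $\H_\kappa$ is
$$\frac{(\omega\H_\mu)[-U_\kappa]}{T_\mu}=(-1)^{l}\frac{\H_\mu[U_\kappa]}{T_\mu}=(-1)^{|\kappa|}\frac{\H_\kappa[U_\mu]}{T_\kappa}.$$
So by \eqref{cauchy} the result is also equal to
$$\sum_\kappa\frac{\H_\kappa[X]\H_\kappa[Y]\H_\kappa[U_\mu]}{T_\kappa w_\kappa}.$$
Equate the two expressions, replace $X$ and $Y$ by $-X$ and $-Y$, and multiply by $\Omega[XY/M-XY]$. This gives
$$L\bigl(\Omega[-XY]\,\Omega[XZ+YZ^*]\bigr)=\mathcal K_\mu(X,Y).$$
By \eqref{koike} and Lemma~\ref{lem-L=K}, the coefficient of $s_\alpha[X]s_\beta[Y]$ on the left is $K_{[\alpha,\beta],\mu}$. The last assertion holds because $\mathcal K_\mu$ is symmetric in $X$ and $Y$.
\end{proof}

\section{A combinatorial proof of Theorem~\ref{main-move}}\label{sec:move}

We first make Theorem~\ref{main-gf} explicit for two shapes $\beta$. Throughout this section let $C=B_\mu-1$, and put
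\begin{equation}\label{def-R}
R_0=1,\qquad R_1=C,\qquad R_i=\frac{h_i[U_\mu]}{(qt)^{i-1}M}\quad(i\ge2).
\end{equation}

\begin{proposition}\label{prop-exact}
Let $\alpha\vdash p\ge2$. If $|\mu|\ge\ell(\alpha)+1$, then
\begin{equation}\label{id:row}
K_{[\alpha,(p)],\mu}=s_\alpha[C].
\end{equation}
If $|\mu|\ge\ell(\alpha)+2$, then
\begin{equation}\label{id:near-row}
K_{[\alpha,(p-1,1)],\mu}=\sum_{i\ge0}(-1)^{i-1}R_i\;s_{\alpha/(1^i)}[C].
\end{equation}
\end{proposition}

\begin{proof}
We set $Y=1+y$ and compute modulo $y^2$. By \eqref{two-var} and \eqref{cauchy},
$$\Phi(X,1+y,W)\equiv(1+y\,\Delta_{e_1})\,\Omega[-XW/M],$$
where the Delta operator $\Delta_{e_1}\colon\H_\kappa\mapsto B_\kappa\H_\kappa$ acts in the alphabet $X$. By \eqref{D0},
\begin{align*}
(1-M\Delta_{e_1})\,\Omega[-XW/M]&=\Omega[-XW/M]\;\langle z^0\rangle\,\Omega[-zX]\,\Omega[-W/z]\\
&=\Omega[-XW/M]\sum_{i\ge0}e_i[X]\,e_i[W].
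\end{align*}
It follows that
$$\Phi(X,1+y,W)\equiv\Omega[-XW/M]\Bigl(1-\frac yM\sum_{i\ge1}e_i[X]\,e_i[W]\Bigr).$$
Now invert $q$ and $t$, which turns $M$ into $M/(qt)$, and then substitute $W=-U_\mu/(qt)$. Since $e_i[-U_\mu/(qt)]=(-qt)^{-i}h_i[U_\mu]$, we obtain
$$\overline\Phi\Bigl(X,1+y,-\frac{U_\mu}{qt}\Bigr)\equiv\Omega[XU_\mu/M]\Bigl(1+y\sum_{i\ge1}(-1)^{i-1}\frac{h_i[U_\mu]}{(qt)^{i-1}M}\,e_i[X]\Bigr).$$
The other factor in Lemma~\ref{lem-Phi} is congruent to
$$\Omega[X/M-X]\,\bigl(1+y\,(1/M-1)\,e_1[X]\bigr).$$
As $1/M-1+U_\mu/M=C$, the product of the two is
\begin{equation}\label{K-mod}
\mathcal K_\mu(X,1+y)\equiv\Omega[XC]\Bigl(1+y\sum_{i\ge1}(-1)^{i-1}R_i\,e_i[X]\Bigr).
\end{equation}

For $\beta\vdash p$, the value $s_\beta[1+y]$ is congruent to $1+y$ if $\beta=(p)$, to $y$ if $\beta=(p-1,1)$, and to $0$ otherwise. By Theorem~\ref{main-gf}, the coefficient of $s_\alpha[X]$ on the left of \eqref{K-mod} is therefore
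$$(1+y)\,K_{[\alpha,(p)],\mu}+y\,K_{[\alpha,(p-1,1)],\mu}.$$
(For the constant term, only $|\mu|\ge\ell(\alpha)+1$ is needed.) On the right, the coefficient of $s_\alpha[X]$ in $e_i[X]\,\Omega[XC]$ is $s_{\alpha/(1^i)}[C]$. The constant terms give \eqref{id:row}. Subtracting them from the coefficients of $y$ gives \eqref{id:near-row}.
\end{proof}

\begin{example}
For $\mu=(2,1)$, the series \eqref{def-series} is
$$\boldsymbol\sigma\left(\frac{1-qtz_1/z_3}{(1-tz_1/z_2)(1-qz_2/z_3)(1-qz_1/z_3)(1-tz_1/z_3)}\right).$$
A direct expansion gives $K_{(2,0,-2),\mu}=q^2+qt+t^2$ and $K_{(2,-1,-1),\mu}=qt$. Here $C=q+t$, and Proposition~\ref{prop-exact} with $\alpha=(2)$ returns $s_2[C]$ and $C^2-s_2[C]$, in agreement.
\end{example}

For any finite sequence of integers $a$, let $s_a=\det(h_{a_i-i+j})$. Exchanging two adjacent rows of this determinant gives the straightening rule
\begin{equation}\label{straighten}
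s_{(\ldots,u,v,\ldots)}=-\,s_{(\ldots,v-1,u+1,\ldots)}.
\end{equation}
Expanding along the first row gives, for a partition $\alpha$,
\begin{equation}\label{bernstein}
s_{(0,\alpha_1,\alpha_2,\ldots)}=\sum_{i\ge0}(-1)^ih_i\,s_{\alpha/(1^i)};
\end{equation}
see \cite[I.5, Ex.~29]{Mac}.

\begin{lemma}\label{lem-move}
Let $\alpha$ be a nonempty partition whose Durfee square has side $j$. Then $s_{(0,\alpha_1,\alpha_2,\ldots)}$ equals $(-1)^js_{\xi(\alpha)}$ if $\alpha_j>j$, and it equals $0$ if $\alpha_j=j$.
\end{lemma}

\begin{proof}
Use \eqref{straighten} to carry the initial zero past $\alpha_1,\ldots,\alpha_j$. Each of these parts drops by one, and the moving entry grows to $j$. We arrive at the sequence
$$(\alpha_1-1,\ldots,\alpha_j-1,\,j,\,\alpha_{j+1},\ldots)$$
with the sign $(-1)^j$. Note that $\alpha_{j+1}\le j$, so there are two cases.
\begin{itemize}
\item[I.] If $\alpha_j>j$, the sequence is the partition $\xi(\alpha)$.
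\item[II.] If $\alpha_j=j$, the sequence contains the adjacent entries $j-1,j$. Then \eqref{straighten} says that the determinant equals its own negative, so it vanishes.\qedhere
\end{itemize}
\end{proof}

\begin{example}
The partition $(3,3)$ takes two steps,
$$(0,3,3)\longrightarrow(2,1,3)\longrightarrow(2,2,2),$$
so $s_{(0,3,3)}=s_{222}$. The partition $(5,1)$ takes one step, and $s_{(0,5,1)}=-s_{411}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main-move}]
We claim that $R_i=h_i[b]+(\text{terms of degree less than }id)$. This is clear for $i=0$ and $i=1$. For $i\ge2$ it follows from \eqref{M-top}, \eqref{pleth-top} and \eqref{BU-top}, since
$$(qt)^{1-i}\cdot(qt)^{-1}\cdot h_i[qt\,b]=h_i[b].$$
Likewise, $s_{\alpha/(1^i)}[C]$ equals $s_{\alpha/(1^i)}[b]$ up to terms of degree less than $(p-i)d$. Hence the right side of \eqref{id:near-row} has degree at most $pd$. By \eqref{bernstein}, its component of degree $pd$ is
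$$-\sum_{i\ge0}(-1)^ih_i[b]\,s_{\alpha/(1^i)}[b]=-s_{(0,\alpha_1,\alpha_2,\ldots)}[b].$$
Lemma~\ref{lem-move} finishes the proof.
\end{proof}

\section{The counterexamples}\label{sec:counter}

By the symmetry in Theorem~\ref{main-gf}, we have
\begin{equation}\label{swap}
K_{[(5,1),(3,3)],\mu}=K_{[(3,3),(5,1)],\mu}\qquad(|\mu|\ge4).
\end{equation}
The right side is covered by Section~\ref{sec:move}. The weight on the left has smallest entry $-3$, so it contributes to $\H^{1,n}_\mu$ for all $n\ge3$.

\begin{proof}[Proof of Theorem~\ref{main-counter}]
Let $\mu=(3,2,1)$, give $q$ and $t$ degree one, and write
$$a=q+t,\qquad b=q^2+qt+t^2,\qquad c=q^3+q^2t+qt^2+t^3.$$
Then $T_\mu=q^4t^4$, $C=a+b$ and $U_\mu=qt\,b-c$. One checks that
$$h_2[b]=q^4+q^3t+2q^2t^2+qt^3+t^4,\qquad bc=a\,h_2[b],\qquad e_2[c]=qt\,h_2[b].$$
Therefore
$$h_2[U_\mu]=(qt)^2h_2[b]-qt\,bc+e_2[c]=qt\,(qt-a+1)\,h_2[b]=qt\,M\,h_2[b],$$
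that is, $R_2=h_2[b]$.

For $\alpha=(3,3)$, the skew functions $s_{\alpha/(1^i)}$ with $i=0,1,2$ are $s_{33}$, $s_{32}$ and $s_{22}$, and the others vanish. By Pieri's rule,
$$s_1s_{32}-s_{33}=s_{42}+s_{321}=h_2s_{22}-s_{222}.$$
So \eqref{swap} and \eqref{id:near-row} give
$$K_{(5,1,0,0,-3,-3),\mu}=\bigl(h_2[C]-h_2[b]\bigr)s_{22}[C]-s_{222}[C].$$
Since $h_2[C]-h_2[b]=h_2[a]+ab=(1+a)\,b$, this is \eqref{id:counter}.

The first term on the right of \eqref{id:counter} has degree at most $3+8=11$. The component of degree $12$ in $s_{222}[C]$ is
$$s_{222}[b]=(q^2\cdot qt\cdot t^2)^2=q^6t^6.$$
Hence $q^6t^6$ has coefficient $-1$ in \eqref{id:counter}. Multiplying by $T_\mu=q^4t^4$ and applying Theorem~\ref{thm-BHMPS} completes the proof.
\end{proof}

For $n=3$, the negative term is $-q^{10}t^{10}s_{(4,4,4,2,1,1,1,1)}$.

\begin{proof}[Proof of Corollary~\ref{cor-three}]
Three extreme cells lie in distinct rows and distinct columns, so $|\mu|\ge6$. By \eqref{swap} and Theorem~\ref{main-move}, the component of degree $6d$ in $K_{[(5,1),(3,3)],\mu}$ is $-s_{222}[b]$. Since $b$ is a sum of at least three monomials, $s_{222}[b]$ is a nonzero element of $\N[q,t]$. Now apply Theorem~\ref{thm-BHMPS}.
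\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-unbounded}]
Give $q$ and $t$ degree one, so that $b=q^{k-1}+q^{k-2}t+\cdots+t^{k-1}$. The polynomial $s_{222}[b]$ is homogeneous of degree $6(k-1)$, so it involves at most $6k-5$ monomials. By the hook content formula, its coefficients add up to $(k+1)k^2(k-1)^2(k-2)/144$. One of them is at least the average, and we conclude as in the previous proof.
\end{proof}

\section{Leading terms for arbitrary weights}\label{sec:weyl}

Fix $N\ge p$. Consider the star-shaped graph with a central vertex $0$ and three legs, whose vertices are $(i,1),\ldots,(i,N-1)$ for $i=1,2,3$, listed outward from the center. Let $\mathcal W$ be the Weyl group of the associated Kac--Moody algebra, let $\varrho$ be a Weyl vector, and let $\mult(v)$ denote the root multiplicities; see \cite{Kac}.

We identify the root lattice with the set of triples $v=(a^1,a^2,a^3)$ of vectors in $\Z^N$ that have a common sum $|v|$. The coefficient in $v$ of the central simple root is $|v|$, and that of the simple root at $(i,j)$ is $a^i_{j+1}+\cdots+a^i_N$. Put $x^v=\prod_{i,j}x_{i,j}^{a^i_j}$. The simple roots then correspond to the monomials $x_{1,1}x_{2,1}x_{3,1}$ and $x_{i,j+1}/x_{i,j}$. The reflection at $(i,j)$ exchanges $a^i_j$ and $a^i_{j+1}$.

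\begin{Def}
For a triple $v$ as above, let $\varepsilon(v)=\sgn(w)$ if $v=\varrho-w\varrho$ for some $w\in\mathcal W$, and let $\varepsilon(v)=0$ if there is no such $w$.
\end{Def}

The element $w$ is unique if it exists. Multiplying $w$ on the left by a simple reflection shows that each of the following moves changes the sign of $\varepsilon$.
\begin{itemize}
\item In one of the three vectors, replace adjacent entries $(r,s)$ by $(s-1,r+1)$. This is the move of \eqref{straighten}.
\item Add $|v|+1-a^1_1-a^2_1-a^3_1$ to the first entry of each of the three vectors.
\end{itemize}

\begin{example}\label{ex-eps}
Omitting trailing zeros, we have
\begin{align*}
\bigl((3,3),(5,1),(3,3)\bigr)&\to\bigl((-1,3),(1,1),(-1,3)\bigr)\to\bigl((2),(1,1),(-1,3)\bigr)\\
&\to\bigl((2),(1,1),(2)\bigr)\to\bigl((0),(-1,1),(0)\bigr)\to\bigl((0),(0),(0)\bigr).
\end{align*}
There are five moves, so $\varepsilon((3,3),(5,1),(3,3))=-1$. In Theorem~\ref{main-weyl}, this accounts for the term $-s_{222}[b]$ found in Section~\ref{sec:counter}.
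\end{example}

Take $X,Y,W$ to be the alphabets $x_{i,1}+\cdots+x_{i,N}$ for $i=1,2,3$, and define $\mathbb H_v(q,t)$ by
\begin{equation}\label{def-HH}
\Phi(X,Y,W)=\Omega\Bigl[-\frac1M\sum_v\mathbb H_v(q,t)\,x^v\Bigr].
\end{equation}
The sum is over the nonzero triples $v$ with nonnegative entries. We need three known results.
\begin{itemize}
\item $\mathbb H_v(q,t)\in\Z[q,t]$, by Mellit \cite{Me}.
\item $\mathbb H_v(0,t)$ is the Kac polynomial $A_v(t)$ of the star-shaped quiver, by Hausel, Letellier and Rodriguez-Villegas \cite{HLV}.
\item $A_v(0)=\mult(v)$, by Hausel \cite{Hau}.
\end{itemize}

\begin{lemma}\label{lem-constant}
For $\alpha,\beta,\gamma\vdash p$, the coefficient of $s_\alpha[X]s_\beta[Y]s_\gamma[W]$ in $\Phi$ is a power series in $q,t$ with constant term $\varepsilon(\alpha,\beta,\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{def-HH} and the three results above, the coefficients of $\Phi$ are power series in $q,t$, and
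$$\Phi\big|_{q=t=0}=\prod_v(1-x^v)^{\mult(v)},$$
the product being over the nonzero triples with nonnegative entries.

Every root $v$ with $|v|>0$ occurs in this product. Indeed, permuting the entries of $a^i$ keeps $v$ a positive root. So any entry of $a^i$ can be made the last one, which is the coefficient of a simple root and hence is nonnegative. The remaining positive roots are supported on a single leg. They have multiplicity one and correspond to the monomials $x_{i,k}/x_{i,j}$ with $j<k$. The Weyl--Kac denominator identity now reads
$$\Phi\big|_{q=t=0}\cdot\prod_{i=1}^3\prod_{j<k}\Bigl(1-\frac{x_{i,k}}{x_{i,j}}\Bigr)=\sum_{w\in\mathcal W}\sgn(w)\,x^{\varrho-w\varrho}.$$
By the bialternant formula, the coefficient of $x^{(\alpha,\beta,\gamma)}$ on the left is the coefficient of $s_\alpha[X]s_\beta[Y]s_\gamma[W]$ in $\Phi|_{q=t=0}$. On the right it is $\varepsilon(\alpha,\beta,\gamma)$.
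\end{proof}

In particular, $\varepsilon(\alpha,\beta,\gamma)$ does not depend on $N$.

\begin{proof}[Proof of Theorem~\ref{main-weyl}]
We combine Theorem~\ref{main-gf} with Lemma~\ref{lem-Phi}. Note that $|\mu|\ge2$, so $d>0$.

By Lemma~\ref{lem-constant}, each Schur coefficient of $\overline\Phi$ equals the corresponding value of $\varepsilon$ plus terms of negative degree. By \eqref{pleth-top} and \eqref{BU-top}, for $\gamma\vdash r$ we have
$$s_\gamma\Bigl[-\frac{U_\mu}{qt}\Bigr]=(-1)^rs_{\gamma'}[b]+\text{terms of degree less than }rd.$$
Hence, for $\alpha,\beta\vdash r$, the coefficient of $s_\alpha[X]s_\beta[Y]$ in $\overline\Phi(X,Y,-U_\mu/(qt))$ has degree at most $rd$. Its component of degree $rd$ is
$$(-1)^r\sum_{\gamma\vdash r}\varepsilon(\alpha,\beta,\gamma)\,s_{\gamma'}[b].$$

It remains to multiply by $\Omega[XY/M-XY]$. By \eqref{M-top}, all Schur coefficients of this factor have degree at most $0$. Its nonconstant terms contribute to $K_{[\alpha,\beta],\mu}$ only in combination with some $r<p$, and so only in degrees below $pd$. Its constant term is $1$, and this yields the stated component.
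\end{proof}

\section{Final remarks}\label{sec:conclusion}

Conjecture~\ref{conj} holds for $n=1$ by \cite{Hai}, and it fails for every $n\ge3$ by Theorem~\ref{main-counter}. We have not decided the case $n=2$, which concerns the weights $[\alpha,\beta]$ with $\beta_1\le2$. Theorem~\ref{main-move} gives no obstruction there, because a negative sign in that theorem requires $\alpha_2\ge3$, and then both partitions have a part larger than $2$. Nor do we claim that $(3,2,1)$ is the smallest counterexample.

It would be interesting to describe the shapes $\mu$ for which the whole series $\bH_\mu$ is positive. By Corollary~\ref{cor-three}, such a shape cannot have three cells on a line of negative slope that bounds its set of cells from above. Shapes with at most two removable corners escape this condition, and they are natural candidates.

We end with a heuristic, which plays no role in the proofs. The ring $\mathbb C[x,y]/(x,y)^3$ has graded pieces of dimensions $1,2,3$. Multiplication by $x$ and $y$ defines a pair of commuting $6\times6$ matrices, whose conjugacy class has dimension $30$. Now lift the lowest piece above the others, much as the operator $\gamma^+$ of \cite{CF} lifts the small letters of a permutation. This gives the dimension vector $(2,3,1)$. The commuting pairs that shift some filtration of this type form a family of dimension $11+22-2=31$. We suspect that this excess dimension is the geometric source of the last row of Table~\ref{tab:K}, but we have no proof of this.

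\begin{table}[htbp]
\centering
\caption{The homogeneous components of $K_{(5,1,0,0,-3,-3),(3,2,1)}$, obtained by expanding \eqref{id:counter}. Here $s_{ij}$ stands for the Schur polynomial $s_{(i,j)}(q,t)$.}
\begin{tabular}{|c||l|r|}
\hline
degree & component & value at $q=t=1$\\
\hline
$6$ & $s_{42}$ & $3$\\
\hline
$7$ & $s_{61}+3s_{52}+3s_{43}$ & $24$\\
\hline
$8$ & $s_{80}+3s_{71}+7s_{62}+8s_{53}+4s_{44}$ & $93$\\
\hline
$9$ & $s_{90}+4s_{81}+9s_{72}+11s_{63}+9s_{54}$ & $158$\\
\hline
$10$ & $s_{91}+4s_{82}+7s_{73}+6s_{64}+3s_{55}$ & $93$\\
\hline
$11$ & $s_{92}+2s_{83}+2s_{74}+s_{65}$ & $30$\\
\hline
$12$ & $-s_{66}$ & $-1$\\
\hline
\end{tabular}
\label{tab:K}
\end{table}

\end{document}
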